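\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Po}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The regularity threshold for long-range localization]{The sharp regularity threshold for localization of random operators on $\Z^d$ with long-range hopping}
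\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random operators on $\Z^d$ whose hopping is bounded by $e^{-\g\log^\rho(1+\|x-y\|)}$, $\rho>1$. For H\"older continuous single-site laws and large disorder, Shi, Wen and Yan proved localization with a decay constant smaller than $\g/10$. We associate with every law an explicit number $\g_c\in[0,\infty]$, which vanishes for H\"older laws. If $\g>\g_c$, the spectrum is pure point at large disorder and the eigenfunctions decay with constant $\g-\g_c$. For H\"older laws this gives the optimal constant $\g$. If $\g<\g_c$ and $d\ge2$, some hopping matrix obeying the same bound, not translation invariant, produces absolutely continuous spectrum at almost every disorder strength. Both results extend to stretched exponential hopping.
\end{abstract}

\maketitle

\section{Introduction}
Anderson \cite{And58} predicted that a strong random potential traps a quantum particle on a lattice. In arbitrary dimension this is proved either by the multi-scale analysis (MSA) of Fr\"ohlich and Spencer \cite{FS83,DK89} or by the fractional moments of Aizenman and Molchanov \cite{AM93}; see \cite{AW15}. In their standard forms both methods ask for some continuity of the single-site law $\mu$, measured by
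\[
S_\mu(t)=\sup_{a\in\R}\mu([a,a+t]).
\]
For nearest-neighbour hopping this requirement is regarded as technical: Imbrie \cite{Imb21} proved localization even for certain discrete laws. We show that for long-range hopping it is not technical, and we determine how much continuity is needed.

The operator under study is
\begin{equation}\label{model}
H=\ep\Gamma+V\quad\text{on }\ell^2(\Z^d),\qquad \ep>0,
\end{equation}
where the $V(x)$ are i.i.d.\ with law $\mu$ and $\Gamma$ is a non-random Hermitian matrix with
\begin{equation}\label{hop}
|\Gamma(x,y)|\le e^{-\g\log^\rho(1+\|x-y\|)},\qquad \g>0,\ \rho>1.
\end{equation}
Yeung and Oono \cite{YO87} conjectured, for $d=1$, that in models with subexponential hopping the eigenfunctions decay like the hopping. Shi, Wen and Yan \cite{SWY} treated translation invariant $\Gamma$, H\"older continuous $\mu$ and small $\ep$. They obtained pure point spectrum and the bound $e^{-c\log^\rho(1+\|x\|)}$ on eigenfunctions, with $c<(4/5)^\rho\g/10$.

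Earlier long-range results include \cite{AM93,Kle93,Shi21}. The closest later one is due to Jiang and Shi \cite{JS26b}. They allow any Hermitian hopping of size $O(\|x-y\|^{-r})$ and an $\alpha$-H\"older law with $r>d/\alpha$, and prove power-law localization at large disorder. They also reach $r=d/\alpha$ under a slightly stronger continuity assumption. In one dimension, \cite{JS26a} treats the hopping $|x-y|^{-r}$, $r>3/2$, with the uniform law at every disorder, and \cite{LSZ26} treats Bernoulli potentials at the spectral edge when the hopping has a rational symbol. None of these works covers the class \eqref{hop} for a law that is not H\"older continuous.

Define
\begin{equation}\label{gc}
\g_c=\g_c(\mu)=\limsup_{t\downarrow0}\frac{d^\rho\log(1/t)}{\log^\rho(1/S_\mu(t))}\in[0,\infty].
\end{equation}
H\"older laws have $\g_c=0$. If $S_\mu(t)\asymp\exp(-a\log^{1/\rho}(1/t))$, then $\g_c=(d/a)^\rho$. Our main result, Theorem \ref{main}, has three parts.
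\begin{itemize}
\item If $\g>\g_c$, localization holds for small $\ep$, with decay constant $\g-\g_c$.
\item If $\g_c=0$, the constant $\g$ cannot be improved. For translation invariant hopping, the slowest eigenfunction has exactly the decay constant of the hopping.
\item If $\g<\g_c$ and $d\ge2$, one fixed $\Gamma$ satisfying \eqref{hop} gives absolutely continuous spectrum for almost every $\ep>0$.
\end{itemize}
The quantity behind \eqref{gc} is $r^dS_\mu(w(r))$, where $w(r)$ is the hopping bound at distance $r$. It bounds the expected number of sites within distance $r$ that are resonant at strength $w(r)$.

Close to the threshold, the localization proof meets two difficulties. First, a long hop can compensate for only one small denominator. We therefore truncate the hopping at each scale, and describe good cubes by an a priori inequality in which the long hops meet a single resolvent. Second, a cube of size $L$ is resonant with probability $L^{-\delta}$ for a tiny $\delta$, so one cannot sum over the eigenvalues of another cube. We weight those eigenvalues by the spectral measure, whose mass is one. The induction follows \cite{DK89}, with the geometric scales of \cite{GK01}. Testing energies determined by an inner cube against an independent outer region is an idea of \cite{BK05,GK13}. Spectrally almost every energy is also the setting of \cite{JS26b}, where it is reached by a different argument.

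For the converse we couple large blocks of sites by rank-one matrices, as on Sadel's antitrees \cite{Sad16}. A block with many resonant sites then acts as one site with a small potential. We arrange the blocks into the Chern insulator of Qi, Wu and Zhang \cite{QWZ06} on a half-plane. Its edge current \cite{KRS02,EG02} forces absolutely continuous spectrum. This last mechanism is known: see Bols and Werner \cite{BW22} for a spectral gap, and Becker and Yang \cite{BY26} for a mobility gap. We prove the version that we need.

Notation is fixed in \S\ref{not} and the results are stated in \S\ref{res}. The MSA occupies \S\ref{ini}--\S\ref{cou}. Localization is derived in \S\ref{loc}, the converse in \S\ref{acs}, and Theorem \ref{main} in \S\ref{fin}. The appendices contain the proofs of two auxiliary lemmas.

\section{The notations}\label{not}
\begin{itemize}
\item $\|x\|$ is the maximum norm, $\ji x\jd=1+\|x\|$, and $B_L(x)=\{y\in\Z^d:\|y-x\|\le L\}$. If $B=B_L(x)$, then $aB=B_{aL}(x)$.
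\item $\|u\|_\Lambda=\sup_{x\in\Lambda}|u(x)|$ and $\|u\|_\infty=\|u\|_{\Z^d}$. Functions on a subset are extended by zero. Matrices act pointwise on polynomially bounded functions.
\item $H_\Lambda$ is the restriction of $H$ to $\ell^2(\Lambda)$, and $\one_\Lambda$ is the indicator of $\Lambda$.
\item $\nu_x$ is the spectral measure of $H$ at $\delta_x$, and $\nu=\sum_x\ji x\jd^{-2d}\nu_x$.
\item $C,c$ are positive constants that do not depend on the scale. The symbol $o(1)$ refers to the scale tending to infinity.
\end{itemize}

\section{Main results}\label{res}
We work with a general class of hopping bounds.

\begin{defn}
A weight $w=e^{-\Phi}$ is \emph{admissible} if $\Phi:[0,\infty)\to(0,\infty)$ is non-decreasing, $\Phi(r)/\log r\to\infty$, and $\Phi(r)/r^\beta$ is non-increasing on $(0,\infty)$ for some $\beta\in(0,1)$.
\end{defn}

For such a weight $\Phi(r)/r$ is non-increasing. Hence $\Phi$ is subadditive, and
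\begin{equation}\label{W1}
\Phi(ar)\le a^\beta\Phi(r)\quad(a\ge1),\qquad \Phi(r)-\Phi(r-r')\le\frac{r'}r\Phi(r)\quad(0\le r'<r).
\end{equation}
Since $w$ decays faster than every power, for fixed $c,C>0$ we also have
\begin{equation}\label{W2}
r^C=w(r)^{-o(1)},\qquad \sum_{\|y\|\ge r}w(\|y\|)^c\le w(r)^{c-o(1)}.
\end{equation}

In Theorems \ref{thm1} and \ref{thm2} the real variables $V(x)$ need only be independent, with
\begin{equation}\label{conc}
\Po\{V(x)\in[a,a+t]\}\le S(t)\qquad\text{for all }x\in\Z^d,\ a\in\R,\ t>0.
\end{equation}

\begin{defn}
A pair $(\kappa,\delta)\in(0,1)\times(0,\infty)$ is \emph{admissible} if
\[
S(w(r)^\kappa)=O(r^{-d-\delta})\qquad(r\to\infty).
\]
We let $\kappa_c$ be the infimum of $\kappa$ over all admissible pairs.
\end{defn}

The scales are $L_s=Y^s$, with the integer $Y$ fixed in \eqref{par}. For $s\ge1$ put $w_s=w(L_{s-1})$. An \emph{$s$-cube} is a cube $B_{L_s}(x)$ with $x\in L_s\Z^d$.

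\begin{defn}
Let $z\in\C$ and $0<\tau<1$. An $s$-cube $B$ is \emph{$(z,\tau)$-regular} if
\begin{equation}\label{reg}
\|u\|_B\le w_s^{-\tau}\big(\|(H-z)u\|_{3B}+w_s\|u\|_\infty\big)\qquad\text{for all }u\in\ell^\infty(\Z^d).
\end{equation}
\end{defn}

Applied to a column of the resolvent, \eqref{reg} is an off-diagonal Green's function estimate. It depends only on $(z,V|_{3B})$ and is a closed condition in these variables, so the events below are measurable. The outcome of the MSA is the following.

\begin{thm}\label{thm1}
Let $w$ be admissible, and suppose that an admissible pair exists. There is $\ep_0=\ep_0(d,w,S)\in(0,1]$ with the following property. Let $|\Gamma(x,y)|\le w(\|x-y\|)$ and $0<\ep<\ep_0$. Let $(\kappa',\delta')$ be any admissible pair, $\kappa'<\tau<1$ and $0\le q<\delta'$. Then almost surely, for all $x,n\in\Z^d$ with $\|n\|\ge7$,
\[
\sum_{s\ge1}L_s^q\,\nu_x\{E\in\R:\ B_{L_s}(L_sn)\text{ is not $(E,\tau)$-regular}\}<\infty .
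\]
\end{thm}

From it we derive localization.

\begin{thm}\label{thm2}
Let $w,\Gamma,\ep$ be as in Theorem \ref{thm1}. Almost surely $H$ has pure point spectrum, and every eigenfunction $\psi$ satisfies
\begin{equation}\label{decay}
|\psi(x)|\le C_{\psi,b}\,w(\|x\|)^{b}\qquad\text{for every }0<b<1-\kappa_c .
\end{equation}
Moreover, if $(\kappa',\delta')$ is admissible and $0\le q<\delta'$, then almost surely
\begin{equation}\label{dyn}
\sup_{f\ \mathrm{Borel},\ |f|\le1}\ \sum_x\ji x\jd^q|\ji\delta_x,f(H)\delta_0\jd|^2<\infty .
\end{equation}
\end{thm}

The converse needs no regularity of $w$.

\begin{thm}\label{thm3}
Let $d\ge2$, and let $w>0$ be non-increasing with $\sum_xw(\|x\|)<\infty$. Let the $V(x)$ be i.i.d.\ with a law $\mu$ that is not a point mass, and suppose that
\begin{equation}\label{sup}
\limsup_{r\to\infty}r^dS_\mu(w(r))=\infty .
\end{equation}
Then there is a non-random Hermitian $\Gamma$ with $|\Gamma(x,y)|\le w(\|x-y\|)$ such that, for Lebesgue almost every $\ep>0$, the operator $\ep\Gamma+V$ almost surely has non-empty absolutely continuous spectrum.
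\end{thm}

We now return to \eqref{hop}. Write
\[
\rate(u)=\liminf_{\|x\|\to\infty}\frac{\log(1/|u(x)|)}{\log^\rho\|x\|}.
\]

\begin{thm}\label{main}
Let the $V(x)$ be i.i.d.\ with a law $\mu$ that is not a point mass, and let $\g_c$ be given by \eqref{gc}.
\begin{enumerate}
\item[(a)] Let $\g>\g_c$. There is $\ep_0=\ep_0(d,\g,\rho,\mu)>0$ such that, for every Hermitian $\Gamma$ satisfying \eqref{hop} and every $0<\ep<\ep_0$, almost surely $H$ has pure point spectrum and every eigenfunction has $\rate(\psi)\ge\g-\g_c$.
\item[(b)] In (a), suppose that $\g_c=0$, that $\mu$ has a finite moment of some positive order, and that $\Gamma(x,y)=\phi(x-y)$ with $\rate(\phi)=\g$. Then almost surely some eigenfunction has $\rate(\psi)=\g$.
\item[(c)] Let $\g<\g_c$ and $d\ge2$. There is a Hermitian $\Gamma$ satisfying \eqref{hop} such that, for almost every $\ep>0$, almost surely $H$ has non-empty absolutely continuous spectrum.
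\end{enumerate}
\end{thm}

\begin{rem}
Consider the hopping bound $e^{-\g r^\beta}$ with $0<\beta<1$. If $S_\mu(t)\le C\log^{-a}(1/t)$ for small $t$, with $a>d/\beta$, then $\kappa_c=0$ and the eigenfunctions are bounded by $e^{-(\g-o(1))\|x\|^\beta}$. For $d\ge2$, Theorem \ref{thm3} shows that the exponent $d/\beta$ is sharp. It also applies to the bound $\ji x-y\jd^{-r}$ when $S_\mu(t)\asymp t^\alpha$ and $d<r<d/\alpha$. So for $d\ge2$ and $\alpha<1$ the threshold of \cite{JS26b} is sharp in the class of matrices considered there.
\end{rem}

\begin{rem}
The matrix in Theorem \ref{main}(c) is complex and not translation invariant. We prove no converse for translation invariant hopping, or for $d=1$. The case $\g=\g_c$ is decided only when $d\ge2$ and \eqref{sup} holds. We do not know whether the loss $\g_c$ in part (a) is necessary when $\g_c>0$.
\end{rem}

\section{The initial step}\label{ini}
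In \S\ref{ini}--\S\ref{cou} the weight $w$ is admissible, the $V(x)$ are independent and satisfy \eqref{conc}, and
\[
H=T+V,\qquad T=T^*\text{ non-random},\qquad |T(x,y)|\le3w(\|x-y\|).
\]
Put $C_0=3\sum_yw(\|y\|)$ and fix an admissible pair $(\kappa,\delta)$. We run the induction for a set $Z$ of energies in two settings:
\[
\text{(I)}\quad Z=\C,\ \ K=\lceil2+d/\delta\rceil;\qquad\qquad\text{(II)}\quad Z=\{0\},\ \ K=1 .
\]
Setting (II) is needed only for Theorem \ref{thm3}. Since $\beta<1$, we can choose an integer $m\ge2$ such that
\begin{equation}\label{par}
c_0m\ge Y^\beta,\qquad\text{where }Y=40Km,\quad c_0=\tfrac{1-\kappa}4 .
\end{equation}
Let $\tau_0=\frac{1+\kappa}2=1-2c_0$. A cube is \emph{$z$-good} if it is $(z,\tau_0)$-regular, and \emph{$z$-bad} otherwise. A family of $s$-cubes $B$ is \emph{separated} if the cubes $3B$ are pairwise disjoint, that is, if the centres are more than $6L_s$ apart. Define
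\[
p_s=\sup\ \Po\{\exists z\in Z:\ B^1,\dots,B^K\text{ are all $z$-bad}\},
\]
the supremum being over separated families of $K$ $s$-cubes. The constants below depend on $T$ and $V$ only through $w$ and $S$.

\begin{lem}\label{P1}
In setting (I), let $T=\ep\Gamma$ with $|\Gamma(x,y)|\le w(\|x-y\|)$ and $\ep\le\min(1,w_s/C_0)$. Then $p_s\le CL_s^{-\delta}$.
\end{lem}
\begin{proof}
Let $\eta=w_s^\kappa$. If $|V(y)-z|\ge\eta$ for all $y\in B$, then
\[
|u(y)|\le\eta^{-1}\big(|(H-z)u(y)|+w_s\|u\|_\infty\big)\qquad(y\in B),
\]
so $B$ is $z$-good. Suppose that $B^1,\dots,B^K$ are bad for the same $z$. Then there is $y\in B^1$ such that each other cube contains a site $y'$ with $|V(y')-V(y)|\le2\eta$. By independence,
\[
p_s\le CL_s^d\big(CL_s^dS(\eta)\big)^{K-1}\le CL_s^{d-\delta(K-1)}\le CL_s^{-\delta}.\qedhere
\]
\end{proof}

\section{The Wegner estimate}
We need a bound that is linear in the volume and in $S$. It is known (cf.\ \cite{CHK07}), and we include the short proof.

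\begin{lem}\label{weg}
Let $A$ be a non-random Hermitian matrix on a finite set $\Lambda$. For $E\in\R$ and $\eta>0$,
\[
\Ex\sum_{E'\in\sigma(A+V_\Lambda)}\frac{\eta^2}{(E-E')^2+\eta^2}\le6\,\#\Lambda\,S(\eta),
\]
where eigenvalues are counted with multiplicity.
\end{lem}
\begin{proof}
The sum equals $\eta\sum_x\im(A+V_\Lambda-E-i\eta)^{-1}(x,x)$. By the Schur complement formula the $x$-th term of this last sum is $g(V(x))$, where $g(v)=b/((v-a)^2+b^2)$, and $a\in\R$, $b\ge\eta$ do not depend on $V(x)$. Cut $\R$ at the points of $a+\eta\Z$. The average over $V(x)$ is at most
\[
2S(\eta)\sum_{k\ge0}g(a+k\eta)\le S(\eta)\Big(\frac2b+\frac\pi\eta\Big)\le\frac{6S(\eta)}\eta .\qedhere
\]
\end{proof}

\section{Iteration theorem}
Let $H^s$ be obtained from $H$ by deleting all entries with $\|x-y\|>L_{s-1}$. For an $s$-cube $B=B_{L_s}(x)$ put
\[
r_j=L_s+20mjL_{s-1},\qquad \mathscr T(B)=\{3B\}\cup\{B_{r_j}(x):1\le j\le2K\}.
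\]
Note that $L_s<r_j\le2L_s$. Let $\mathcal E(B)$ list, with multiplicity, the eigenvalues of all the matrices $H^s_\Lambda$, $\Lambda\in\mathscr T(B)$. It has at most $CL_s^d$ entries and depends only on $V|_{3B}$.

\begin{defn}
An $s$-cube $B$ is \emph{$(z,\kappa')$-NR} if $\dist(z,\mathcal E(B))\ge w_s^{\kappa'}$. For $s\ge2$, it is \emph{$z$-sparse} if there is no separated family of $2K$ $z$-bad $(s-1)$-cubes with centres in $3B$.
\end{defn}

The induction involves two statements.
\begin{itemize}
\item[${\bf(P1)}_s$:] $p_s\le p_*$.
\item[${\bf(P2)}_s$:] For every separated family of $K$ $s$-cubes,
\[
\Po\{\exists z\in Z:\text{ none of them is $(z,\kappa)$-NR}\}\le CL_s^{-\delta}.
\]
\end{itemize}

\begin{thm}\label{ite}
In either setting there are $p_*>0$ and $s_*$, depending only on $d,w,S,\kappa,\delta$, with the following property. If ${\bf(P1)}_{s_0}$ holds for some $s_0\ge s_*$, then ${\bf(P1)}_s$ holds for all $s\ge s_0$, and $\sum_sp_s<\infty$.
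\end{thm}

\section{The validity of $({\bf P2})_s$}
Let $(\kappa',\delta')$ be any admissible pair, $B$ an $s$-cube and $\eta=w_s^{\kappa'}$. Lemma \ref{weg} gives, for each $E\in\R$,
\begin{equation}\label{FB}
\Ex F_B(E)\le CL_s^{-\delta'},\qquad\text{where }F_B(E)=\sum_{E'\in\mathcal E(B)}\frac{\eta^2}{(E-E')^2+\eta^2}.
\end{equation}

\begin{lem}\label{P2}
${\bf(P2)}_s$ holds for all $s\ge1$.
\end{lem}
\begin{proof}
Take $(\kappa',\delta')=(\kappa,\delta)$. Then
\[
\Po\{\dist(E,\mathcal E(B))\le2\eta\}\le5\,\Ex F_B(E)\le CL_s^{-\delta}.
\]
This settles setting (II). In setting (I), the event forces some entry of $\mathcal E(B^1)$ to lie within $2\eta$ of each of $\mathcal E(B^2),\dots,\mathcal E(B^K)$. These lists are independent. Conditioning on the first one bounds the probability by $CL_s^{d-\delta(K-1)}\le CL_s^{-\delta}$.
\end{proof}

\section{Coupling Lemma and the proof of Theorem \ref{thm1}}\label{cou}
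\subsection{Coupling Lemma}
\begin{lem}\label{cl}
Let $0<\kappa'<\tau<1$. For all sufficiently large $s$, uniformly in $z$, $T$ and $V$, every $z$-sparse and $(z,\kappa')$-NR $s$-cube is $(z,\tau)$-regular.
\end{lem}
\begin{proof}
Let $B=B_{L_s}(x)$ be the cube and let $\ell=L_{s-1}$. By \eqref{W2}, the norm $\theta$ of $H-H^s$ on $\ell^\infty$ satisfies $\theta\le w_s^{1-o(1)}$. For $\Lambda\in\mathscr T(B)$, the norm of $(H^s_\Lambda-z)^{-1}$ on $\ell^\infty(\Lambda)$ is at most
\[
a:=(\#3B)^{1/2}w_s^{-\kappa'}=w_s^{-\kappa'-o(1)} .
\]

\emph{Step 1: one good cube.} Let $B'$ be a $z$-good $(s-1)$-cube, and let $(H^s-z)v=0$ on $3B'$. Since $H^s$ has range $\ell$, the function $v\one_{4B'}$ solves the same equation on $3B'$. Inserting it in \eqref{reg} and using $w_s\le w_{s-1}$ gives
\begin{equation}\label{one}
\|v\|_{B'}\le w_{s-1}^{-\tau_0}(\theta+w_{s-1})\|v\|_{4B'}\le w_{s-1}^{c_0}\|v\|_{4B'} .
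\end{equation}

\emph{Step 2: the homogeneous equation.} Choose a maximal separated family of $z$-bad $(s-1)$-cubes with centres in $3B$. It has fewer than $2K$ members, and every bad centre in $3B$ lies within $6\ell$ of one of their centres. Put
\[
\mathcal A_j(r)=\{y:\ |\,\|y-x\|-r_j|\le r\}.
\]
The $2K$ sets $\mathcal A_j(10m\ell-1)$ are disjoint, so one of them contains no centre of the family. Fix this $j$. Then $\mathcal A_j((5m+1)\ell)\subset3B$. Since $5m+6<10m$, every $(s-1)$-cube with centre in $\mathcal A_j(5m\ell)$ is $z$-good.

Let $v$ be bounded with $(H^s-z)v=0$ on $3B$. For $0\le k<m$, each point of $\mathcal A_j((5k+1)\ell)$ lies in a good cube $B'$ with $4B'\subset\mathcal A_j((5k+6)\ell)$. Applying \eqref{one} $m$ times, and then \eqref{W1} and \eqref{par}, we get
\[
\|v\|_{\mathcal A_j(\ell)}\le w_{s-1}^{c_0m}\|v\|_\infty\le w_s\|v\|_\infty .
\]
For $\Lambda=B_{r_j}(x)\supset B$ we have $(H^s_\Lambda-z)\one_\Lambda v=-\one_\Lambda H^s\one_{\Lambda^c}v$. The right side involves only the values of $v$ on $\mathcal A_j(\ell)$. Hence
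\begin{equation}\label{hom}
\|v\|_B\le aC_0w_s\|v\|_\infty .
\end{equation}

\emph{Step 3: completion of the proof.} Given a bounded $u$, set
\[
u_1=(H^s_{3B}-z)^{-1}\one_{3B}(H^s-z)u .
\]
Then $\|u_1\|_\infty\le a(\|(H-z)u\|_{3B}+\theta\|u\|_\infty)$, and \eqref{hom} applies to $v=u-u_1$. For large $s$ we have $aC_0w_s\le1$, and therefore
\[
\|u\|_B\le2\|u_1\|_\infty+aC_0w_s\|u\|_\infty\le2a\|(H-z)u\|_{3B}+a(2\theta+C_0w_s)\|u\|_\infty .
\]
As $\tau>\kappa'$, this implies \eqref{reg} for large $s$.
\end{proof}

\subsection{Proof of Theorem \ref{ite}}
A separated family of $2K$ cubes splits into two families of $K$ cubes, which depend on disjoint sets of variables. So for every $s$-cube $B$,
\begin{equation}\label{sparse}
\Po\{\exists z\in Z:\ B\text{ is not $z$-sparse}\}\le(6Y+1)^{2Kd}p_{s-1}^2 .
\end{equation}
Combine this with Lemma \ref{P2} and with Lemma \ref{cl} for $\kappa'=\kappa$, $\tau=\tau_0$. For large $s$ we obtain
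\[
p_s\le C_1(p_{s-1}^2+L_s^{-\delta}).
\]
Take $p_*=1/(2C_1)$, and take $s_*$ so large that this bound holds for $s\ge s_*$ and $C_1L_{s_*}^{-\delta}\le p_*/2$. By induction, $p_s\le\frac12p_{s-1}+C_1L_s^{-\delta}\le p_*$ for $s>s_0$. The first of these inequalities gives $\sum_sp_s<\infty$. \qed

\subsection{Proof of Theorem \ref{thm1}}
We use setting (I). Choose $s_0\ge s_*$ so that the bound in Lemma \ref{P1} is at most $p_*$, and put $\ep_0=\min(1,w_{s_0}/C_0)$. Then $\sum_sp_s<\infty$.

Fix $x$ and $n$. Let $s$ be large, $\eta=w_s^{\kappa'}$, $B=B_{L_s}(0)\ni x$ and $B'=B_{L_s}(L_sn)$. Let $\Omega_s$ be the event that $B$ and $B'$ are $z$-sparse for all $z\in\C$. By \eqref{sparse} and the Borel--Cantelli lemma, almost surely $\Omega_s$ occurs for all large $s$.

Let $\mathcal R_s$ be the set of real $E$ for which $B'$ is not $(E,\tau)$-regular. On $\Omega_s$, Lemma \ref{cl} places $\mathcal R_s$ within distance $\eta$ of $\mathcal E(B')$. Thus
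\begin{equation}\label{R1}
\nu_x(\mathcal R_s)\le\sum_{E'\in\mathcal E(B')}2\eta\im(H-E'-i\eta)^{-1}(x,x).
\end{equation}
For $z=E'+i\eta$ the cube $B$ is automatically $(z,\kappa')$-NR, so on $\Omega_s$ it is $(z,\tau)$-regular. The function
\[
u=(H-z)^{-1}\delta_x-(H_{3B}-z)^{-1}\delta_x
\]
satisfies $(H-z)u=0$ on $3B$ and $\|u\|_\infty\le2/\eta$. Hence $\eta|u(x)|\le2w_s^{1-\tau}$. Let $\nu'_x$ be the spectral measure of $H_{3B}$ at $\delta_x$. Then \eqref{R1} gives
\[
\one_{\Omega_s}\nu_x(\mathcal R_s)\le2\int F_{B'}(E)\,d\nu'_x(E)+CL_s^dw_s^{1-\tau}.
\]
Since $3B\cap3B'=\emptyset$, the probability measure $\nu'_x$ is independent of $F_{B'}$. By \eqref{FB} and \eqref{W2},
\[
\Ex\big[\one_{\Omega_s}\nu_x(\mathcal R_s)\big]\le CL_s^{-\delta'}.
\]
Multiplying by $L_s^q$ and summing over $s$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm2}}\label{loc}
We use the following form of Shnol's theorem (cf.\ \cite{Han19}), proved in Appendix \ref{appA}.

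\begin{lem}\label{shnol}
Let $X\subset\Z^d$. Let $H$ on $\ell^2(X)$ be the sum of a real diagonal matrix and a Hermitian matrix with entries $O(\ji x-y\jd^{-3d})$. There are Borel functions $E\mapsto\Psi_E(x,y)$ such that
\[
\ji\delta_x,f(H)\delta_y\jd=\int f(E)\Psi_E(x,y)\,d\nu(E)
\]
for all bounded Borel $f$. For $\nu$-almost every $E$ we have $|\Psi_E(x,y)|\le\ji x\jd^d\ji y\jd^d$, each column $\Psi_E(\cdot,y)$ solves $H\psi=E\psi$, and some column is non-zero.
\end{lem}

\emph{Step 1: a pointwise inequality.} Fix $M\ge8$. Given a large $x$, choose $s$ with $ML_s\le\|x\|<ML_{s+1}$ and write $L=L_s$. Then $x$ lies in a cube $B=B_L(Ln)$ with $7\le\|n\|\le MY+1$, and $3B\subset B_{4L}(x)$. Suppose that $B$ is $(E,\tau)$-regular and that $\psi$ is a polynomially bounded solution of $H\psi=E\psi$. Apply \eqref{reg} to $\psi\one_{B_{5L}(x)}$. Since $\ep\le1$, and $w_s\ge w(\|y-x\|-4L)$ for $\|y-x\|>5L$, we get
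\begin{equation}\label{pt}
|\psi(x)|\le w_s^{1-\tau}\|\psi\|_{B_{5L}(x)}+\sum_{\|y-x\|>5L}w(\|y-x\|-4L)^{1-\tau}|\psi(y)| .
\end{equation}
In this sum $\|y-x\|-4L\ge\max(L,\|y-x\|/5)$. As in \eqref{W2}, for fixed $c>0$,
\begin{equation}\label{tail}
\sum_{\|y-x\|>5L}\ji y\jd^dw(\|y-x\|-4L)^c\le w_s^{c-o(1)} .
\end{equation}
In particular, uniformly in $E$ and $\psi$,
\begin{equation}\label{crude}
|\psi(y)|\le\ji y\jd^d\ \text{ for all }y\quad\Longrightarrow\quad|\psi(x)|\le w_s^{1-\tau-o(1)} .
\end{equation}

\emph{Step 2: pure point spectrum.} Apply Theorem \ref{thm1} with $q=0$, and the Borel--Cantelli lemma for each $\nu_x$. Almost surely, $\nu$-almost every $E$ has the following property:
\begin{itemize}
\item[$(*)$] for every rational $\tau\in(\kappa_c,1)$ and every $n$ with $\|n\|\ge7$, the cube $B_{L_s}(L_sn)$ is $(E,\tau)$-regular for all large $s$.
\end{itemize}
By Lemma \ref{shnol} and \eqref{crude}, $\nu$-almost every $E$ then admits a non-zero solution in $\ell^2$, and is an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point. Each eigenvalue is an atom of $\nu$ and therefore satisfies $(*)$.

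\emph{Step 3: the decay rate.} Let $\psi$ be any eigenfunction and let $0<b<1-\kappa_c$. Choose a rational $\tau>\kappa_c$ with $c:=1-\tau-b>0$. Then choose $M\ge8$ so large that
\[
5/M\le\tfrac c4(MY^2)^{-\beta}.
\]
For $R>0$ put $\varphi(x)=b\min(\Phi(\|x\|),R)$ and $\mathcal N=\sup_x|\psi(x)|e^{\varphi(x)}<\infty$. Let $x$ and $L$ be as in Step 1. By \eqref{W1} and subadditivity,
\[
\varphi(x)-\varphi(y)\le\frac5M\Phi(\|x\|)+
\begin{cases}0,&\|y-x\|\le5L,\\ b\,\Phi(\|y-x\|-4L),&\|y-x\|>5L.\end{cases}
\]
For the second case we used $\Phi(\|x\|-4L)\le\Phi(\|y\|)+\Phi(\|y-x\|-4L)$. Also $\Phi(L_{s-1})\ge(MY^2)^{-\beta}\Phi(\|x\|)$ by \eqref{W1}. So \eqref{pt} and \eqref{tail} yield
\[
|\psi(x)|e^{\varphi(x)}\le\mathcal Ne^{5\Phi(\|x\|)/M}w_s^{c/2}\le\mathcal Nw_s^{c/4}\le\mathcal N/2
\]
for $\|x\|\ge r_*$, where $r_*$ does not depend on $R$. Hence $\mathcal N\le\max_{\|x\|<r_*}|\psi(x)|e^{b\Phi(\|x\|)}$. Letting $R\to\infty$ proves \eqref{decay}.

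\emph{Step 4: moments.} Take $M=8$ and $\tau\in(\kappa',1)$. Let $\mathcal R^*_s$ be the set of $E$ for which some cube $B_{L_s}(L_sn)$ with $7\le\|n\|\le8Y+1$ is not $(E,\tau)$-regular. Split $f$ into its parts on and off $\mathcal R^*_s$. For the second part use Lemma \ref{shnol} and apply \eqref{crude} to $\Psi_E(\cdot,0)$. For large $s$, uniformly in $|f|\le1$,
\[
\sum_{8L_s\le\|x\|<8L_{s+1}}|\ji\delta_x,f(H)\delta_0\jd|^2\le2\nu_0(\mathcal R^*_s)+w_s^{1-\tau}.
\]
Now \eqref{dyn} follows from Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm3}}\label{acs}
We use two classical results.

\emph{The Kolmogorov--Rogozin inequality} \cite{Rog61}. Put $\mathcal Q(X;a)=\sup_b\Po\{X\in[b,b+a]\}$. For independent real variables $X_i$ and $0<a\le a'$,
\begin{equation}\label{KR}
\mathcal Q\Big(\sum_iX_i;a'\Big)\le C\,\frac{a'}a\Big(\sum_i\big(1-\mathcal Q(X_i;a)\big)\Big)^{-1/2},
\end{equation}
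with an absolute constant $C$.

\emph{Pearson's theorem} \cite[Theorem XI.7]{RS79}. If $\hat A,A$ are self-adjoint, $\mathcal J$ is bounded and $\hat A\mathcal J-\mathcal JA$ is trace class, then $e^{it\hat A}\mathcal Je^{-itA}P_{\rm ac}(A)$ converges strongly as $t\to\infty$.

\subsection{The model operator}
Let $\Theta$ be the shift $\delta_i\mapsto\delta_{i+1}$ on $\ell^2(\Z)$. Define $h$ on $\ell^2(\Z^2;\C^2)$ through its Fourier transform in the first coordinate:
\[
h(k)=\begin{pmatrix}\sin k&\Delta\\ \Delta^*&-\sin k\end{pmatrix},\qquad\Delta=1-\cos k+\Theta .
\]
Then $h(k)^2=\sin^2k+\diag(\Delta\Delta^*,\Delta^*\Delta)$. By the triangle inequality, $\Delta$ and $\Delta^*$ are bounded below by $|\cos k|$. Hence $h^2\ge1$.

Place the two components of the site $(j_1,i)$ at $(j_1,2i)$ and $(j_1,2i+1)$. This makes $h$ a Hermitian matrix on $\Z^2$ of range $1$, with zero diagonal and entries of modulus at most $1$. Let
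\[
\Hh=\{j\in\Z^2:j_2\ge0\},\qquad\mathcal C=\{j\in\Z^2:j_2\ge|j_1|\},\qquad h_+=h_{\Hh}.
\]
The next lemma is proved in Appendix \ref{appB}.

\begin{lem}\label{edge}
Let $P$ be the projection onto a unit vector $e\in\C^N$. On $\ell^2(\Hh)\otimes\C^N$ let
\[
A_0=h_+\otimes P+1\otimes2(1-P),\qquad A=A_0+\bigoplus_{j\in\Hh}W_j,
\]
where the $W_j$ are Hermitian matrices and $\|W_j\|\le\frac14$ for $j\in\mathcal C$. Then $P_{\rm ac}(A)\one_\Sigma(A)\ne0$ for every Borel set $\Sigma\subset(-\frac12,\frac12)$ of positive Lebesgue measure.
\end{lem}

\subsection{The hopping}
By \eqref{sup} and monotonicity, for each $n\ge1$ there is a multiple $R=R_n$ of $2^n$ such that
\begin{equation}\label{many}
NS_\mu(t)\ge n,\qquad\text{where }t=w(2R),\quad N=2^{-n}R^d .
\end{equation}
Note that $N\to\infty$ and $t\to0$ as $n\to\infty$. For $j\in\Hh$ define a block of $N$ sites by
\[
Q_j=\big\{x\in R(j_1,j_2,0,\dots,0)+\{0,\dots,R-1\}^d:\ x_1\equiv2^{n-1}\bmod2^n\big\}.
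\]
The sets $X_n=\bigcup_jQ_j$ belonging to different $n$ are disjoint.

Let $\xi_j$, $j\in\Z^2$, be i.i.d.\ uniform on $[-\frac14,\frac14]$ and independent of $V$. They will be frozen at the end. On each $X_n$ set
\[
\Gamma(x,y)=t\big(h(j,j')+\xi_j\delta_{jj'}\big)\qquad(x\in Q_j,\ y\in Q_{j'}),
\]
and let all other entries vanish. A non-zero entry on $X_n$ has $\|x-y\|<2R$. Therefore $|\Gamma(x,y)|\le w(\|x-y\|)$.

Fix $\ep>0$. The operator $H_{X_n}$ is a direct summand of $H$. We show that for large $n$ it has absolutely continuous spectrum for almost every $(\xi,V)$.

\subsection{The effective operator}
Choose $E_0$ with $\mu([E_0,E_0+t])\ge S_\mu(t)/2$. Identify $\ell^2(X_n)$ with $\ell^2(\Hh)\otimes\C^N$ and take $e=N^{-1/2}(1,\dots,1)$. Then
\[
\hat A:=\frac{H_{X_n}-E_0}{\ep tN}=(h_++\xi)\otimes P+\bigoplus_jD_j,\qquad D_j=\diag\Big(\frac{V(x)-E_0}{\ep tN}\Big)_{x\in Q_j}.
\]
Let $A$ be obtained from $\hat A$ by replacing $D_j$ with $2(1-P)$ for all $j\in\mathcal C$. Lemma \ref{edge} applies to $A$.

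Let $I=(0,1/(\ep N))$, which lies in $(0,\frac14)$ for large $n$. For $\lambda\in I$ put $E=E_0+\ep tN\lambda\in(E_0,E_0+t)$ and
\[
U_j=\ji e,(D_j-\lambda)^{-1}e\jd^{-1}=\Big(\ep\sum_{x\in Q_j}\frac t{V(x)-E}\Big)^{-1}\qquad(j\in\Hh\setminus\mathcal C).
\]
Put $U_j=-\lambda$ for all other $j\in\Z^2$. For each $V$, all the $U_j$ are defined outside a countable set of $\lambda$. So for almost every $\lambda$ they are defined almost surely, and we consider only such $\lambda$. Set $\tilde h=h+\xi+U$.

Suppose that $A\psi=\lambda\psi$ pointwise, and let $u_j=\ji e,\psi_j\jd$. Then
\begin{equation}\label{eff}
\tilde hu=0\quad\text{on }\Hh .
\end{equation}
On $\mathcal C$ this is the $e$-component of the equation. Elsewhere the equation reads $\psi_j=-((h_++\xi)u)_j(D_j-\lambda)^{-1}e$, and we pair it with $e$.

The potential $U$ is small with high probability. Indeed, let $X=t/(V(x)-E)$. Then
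\[
\Po\{|X|\ge1\}\ge S_\mu(t)/2,\qquad\Po\{|X|<\tfrac14\}\ge1-S_\mu(8t)\ge c_\mu
\]
for large $n$ and some $c_\mu\in(0,\frac12]$, because $\mu$ is not a point mass. An interval of length $\frac12$ misses one of these two ranges of $X$. Hence $1-\mathcal Q(X;\frac12)\ge c_\mu S_\mu(t)$. By \eqref{KR} and \eqref{many}, uniformly in $j$ and $\lambda$,
\begin{equation}\label{small}
\Po\{|U_j|>\tfrac14\}\le C_\mu(1+\ep^{-1})n^{-1/2}.
\end{equation}

\subsection{Decay in the bulk}
We apply Theorem \ref{ite} to $\tilde h$, in dimension $2$ and in setting (II). The diagonal entries $\xi_j+U_j$ are independent and have densities bounded by $2$. We use the weight $\exp(-\sqrt{\max(r,1)})$ and the pair $(\frac12,1)$. Thus $Y$, $p_*$ and $s_*$ are absolute constants. In this subsection, cubes and goodness refer to these choices.

Let $B$ be an $s$-cube with $|U_j|\le\frac14$ on $3B$, and put $g=h+(\xi+U)\one_{3B}$. Since $h^2\ge1$, we have $\|g^{-1}\|\le2$. The Combes--Thomas estimate \cite[Chapter 10]{AW15} gives $|g^{-1}(j,j')|\le Ce^{-c\|j-j'\|}$ with absolute constants. For bounded $u$ we have $u=g^{-1}gu$, and $gu=\tilde hu$ on $3B$. Hence
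\[
\|u\|_B\le C\|\tilde hu\|_{3B}+Ce^{-cL_s}\|u\|_\infty .
\]
So $B$ is $0$-good when $s=s_0$, for a suitable absolute constant $s_0\ge s_*$. By \eqref{small}, $p_{s_0}\le p_*$ once $n$ is large. Fix such an $n$. Then $\sum_sp_s<\infty$.

By the Borel--Cantelli lemma, for almost every $\lambda\in I$ there is almost surely an $s_1$ such that
\begin{equation}\label{bulk}
B_{L_s}(L_sv)\text{ is $0$-good for all }s\ge s_1\text{ and all }v\in\Z^2,\ \|v\|\le8Y+1 .
\end{equation}
By Fubini's theorem, for almost every $(\xi,V)$ there are a number $s_1$ and a Borel set $\Sigma\subset I$ of positive measure such that $U$ is defined and \eqref{bulk} holds for every $\lambda\in\Sigma$. Fix such a pair $(\xi,V)$.

Let $e_j=\delta_j\otimes e$, and let $\mathcal C'$ be the set of points of $\Hh$ within distance $1$ of $\mathcal C$. Take a large $j\in\mathcal C'$, and $s$ with $8L_s\le\|j\|<8L_{s+1}$. Then $j$ lies in one of the cubes \eqref{bulk}, and $B_{5L_s}(j)\subset\Hh$ because $j_2\ge\|j\|-2$.

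Apply Lemma \ref{shnol} to $A$ on $\ell^2(X_n)$, with $\nu$ and $\Psi$ now referring to $A$. For $\nu$-almost every $\lambda\in\Sigma$, the function $\psi=\Psi_\lambda e_j$ solves $A\psi=\lambda\psi$. The corresponding $u$ satisfies \eqref{eff} and $|u_{j'}|\le C\ji j\jd^d\ji j'\jd^d$. Inserting $u\one_{B_{5L_s}(j)}$ in \eqref{reg} gives
\[
|u_j|\le C\ji j\jd^{2d}e^{-c\sqrt{\|j\|}},
\]
uniformly in $\lambda$. Since $\|\one_\Sigma(A)e_j\|^2=\int_\Sigma u_j\,d\nu(\lambda)$, we conclude that
\begin{equation}\label{tc}
\sum_{j\in\mathcal C'}\|\one_\Sigma(A)e_j\|<\infty .
\end{equation}

\subsection{Completion of the proof}
Let $\chi=\one_{\Hh\setminus\mathcal C}$ and $\mathcal J=\chi\one_\Sigma(A)$. The diagonal blocks of $\hat A$ and $A$ agree outside $\mathcal C$, so
\[
\hat A\mathcal J-\mathcal JA=\big([h_+,\chi]\otimes P\big)\one_\Sigma(A).
\]
As $[h_+,\chi]=[h_+,\chi]\one_{\mathcal C'}$, this operator is trace class by \eqref{tc}. For $j\in\mathcal C$ and $e'\perp e$, the vector $\delta_j\otimes e'$ is an eigenvector of $A$ with eigenvalue $2\notin\Sigma$. So \eqref{tc} also shows that $(1-\chi)\one_\Sigma(A)$ is compact.

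By Lemma \ref{edge}, the range of $P_{\rm ac}(A)\one_\Sigma(A)$ contains a unit vector $\zeta$. Let $\Omega$ be the strong limit given by Pearson's theorem. The evolution of $\zeta$ under $A$ tends weakly to zero, so compactness gives $\|\Omega\zeta\|=1$. Since $\Omega$ intertwines the unitary groups of $A$ and $\hat A$, the vector $\Omega\zeta$ is absolutely continuous for $\hat A$.

We have shown that for every $\ep>0$, the operator $H$ has absolutely continuous spectrum for almost every $(\xi,V)$. This property is jointly measurable in $(\ep,\xi,V)$, because the absolutely continuous part of $\nu_x$ has mass
\[
\frac1\pi\int\liminf_{k\to\infty}\im(H-E-i/k)^{-1}(x,x)\,dE .
\]
By Fubini's theorem, almost every fixed $\xi$ gives a matrix $\Gamma$ as required. \qed

\section{Proof of Theorem \ref{main}}\label{fin}
(a) The function $\Phi(r)=\g\log^\rho(1+\max(r,e^{2\rho}))$ defines an admissible weight with $\beta=\frac12$. The right side of \eqref{hop} is at most $Cw(\|x-y\|)$, and we absorb $C$ into $\ep$. Let $\g_c<\g'<\kappa\g<\g$. By \eqref{gc}, for large $r$,
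\[
S_\mu(w(r)^\kappa)\le(1+r)^{-d(\kappa\g/\g')^{1/\rho}} .
\]
Hence admissible pairs exist and $\kappa_c\le\g_c/\g$. Theorem \ref{thm2} gives (a). If $\g_c=0$, the same bound shows that every pair is admissible.

(b) List the eigenvalues as $E_1,E_2,\dots$ and let $u_k=\one_{\{E_1,\dots,E_k\}}(H)\delta_0$. Then $u_k\to\delta_0$ in $\ell^2$. By \eqref{dyn} with $q=d+1$ and the Cauchy--Schwarz inequality, the convergence also holds in $\ell^1$. Fix $u=u_k$ such that $v=\delta_0-u$ has $\|v\|_{\ell^1}\le\frac12$.

Suppose that every eigenfunction has rate greater than $\g$. The moment assumption makes $V$ polynomially bounded almost surely. Both $u$ and $Hu$ are finite sums of eigenfunctions. Hence $v$ and $g=\phi*u=\ep^{-1}(Hu-Vu)$ have rates greater than some $\g'>\g$. From $\phi=g+\phi*v$ we get $\phi=\sum_{n\ge0}g*v^{*n}$.

Let $n_0=\log^{\rho+1}\|x\|$. If $n\le n_0$ and $x=y_0+\dots+y_n$, then some $\|y_i\|\ge\|x\|/(n_0+1)$. So for large $x$,
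\[
|\phi(x)|\le C\sum_{n\le n_0}(n+1)2^{-n}\exp\Big(-\g'\log^\rho\frac{\|x\|}{n_0+1}\Big)+C2^{-n_0}.
\]
Thus $\rate(\phi)\ge\g'$, a contradiction. Together with (a), this proves (b).

(c) Take $w(r)=e^{-\g\log^\rho(1+r)}$ and $\g<\g'<\g_c$. By \eqref{gc}, along a sequence $r\to\infty$,
\[
S_\mu(w(r))\ge(1+r)^{-d(\g/\g')^{1/\rho}}.
\]
So \eqref{sup} holds and Theorem \ref{thm3} applies. \qed

\appendix
\section{}\label{appA}
\begin{proof}[Proof of Lemma \ref{shnol}]
Let $\nu_{xy}(\Sigma)=\ji\delta_x,\one_\Sigma(H)\delta_y\jd$. Then
\[
|\nu_{xy}(\Sigma)|\le\big(\nu_x(\Sigma)\nu_y(\Sigma)\big)^{1/2}\le\ji x\jd^d\ji y\jd^d\nu(\Sigma).
\]
So $\Psi_E(x,y)=d\nu_{xy}/d\nu$ exists and obeys the stated bound. For bounded $\Sigma$ we have $\sum_{x'}H(x,x')\nu_{x'y}(\Sigma)=\int_\Sigma E\,d\nu_{xy}$. Since $\sum_{x'}|H(x,x')|\ji x'\jd^d<\infty$, the sum may be moved under the integral. This gives the eigenvalue equation almost everywhere. Finally, $\sum_x\ji x\jd^{-2d}\Psi_E(x,x)=1$ almost everywhere, so some column is non-zero.
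\end{proof}

\section{}\label{appB}
\begin{proof}[Proof of Lemma \ref{edge}]
Fix $f\in C_c^\infty(-\frac34,\frac34)$. Let $\Pi=\one_{\{j_1\ge1\}}$ and $J=i[A_0,\Pi]$. We claim that $f(A)J$ is trace class and
\begin{equation}\label{cur}
\Tr f(A)J=\frac1{2\pi}\int f(\lambda)\,d\lambda .
\end{equation}

\emph{Step 1: locality.} Let $G,G'$ act on $\ell^2(\Z^2)\otimes\C^N$. Assume that each is a self-adjoint block diagonal operator plus a Hermitian matrix of range $1$ whose blocks have norm at most $1$. Half-plane operators are extended by zero. If $G$ and $G'$ have the same restriction to $B_r(j)$, then
\begin{equation}\label{local}
\|(f(G)-f(G'))\one_j\|\le C_fr^{-3}.
\end{equation}
To see this, let $\chi=\one_{B_{r-1}(j)}$. Since $G\chi=G'\chi$,
\[
\big((G-z)^{-1}-(G'-z)^{-1}\big)\one_j=-\big(1-\chi+(G-z)^{-1}[G',\chi]\big)(G'-z)^{-1}\one_j .
\]
For $0<|\im z|\le1$, the Combes--Thomas estimate bounds this by
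\[
C|\im z|^{-2}e^{-cr|\im z|}\le C|\im z|^{-5}r^{-3},
\]
whatever the diagonal blocks are. The Helffer--Sj\"ostrand formula \cite[Chapter 2]{Dav95} now gives \eqref{local}.

Put $A_r=A_0+\bigoplus_{\|j\|<r}W_j$ for $0\le r\le\infty$. If $j_1\in\{0,1\}$ and $j_2\ge3$, then $B_{j_2/3}(j)\subset\mathcal C$. On this cube $A_r$ agrees with a whole-plane operator within distance $\frac14$ of $h\otimes P+1\otimes2(1-P)$. That operator has no spectrum in $(-\frac34,\frac34)$. By \eqref{local}, $\|f(A_r)\one_j\|\le Cj_2^{-3}$ uniformly in $r$.

The range of $J$ is supported in $\{j_1\in\{0,1\}\}$, so $f(A_r)J$ is trace class. By \eqref{local} and dominated convergence, $\Tr f(A_r)J\to\Tr f(A)J$ as $r\to\infty$.

\emph{Step 2: moving the cut.} Let $r$ be finite, and put $\Pi_R=\Pi\one_{\{\|j\|>R\}}$. The operator $A_r$ is bounded and $\Pi-\Pi_R$ has finite rank. Hence $\Tr f(A_r)[A_r,\Pi-\Pi_R]=0$, and the same holds for $A_0$. Block diagonal operators commute with $\Pi$ and $\Pi_R$. Therefore
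\[
\Tr f(A_r)J-\Tr f(A_0)J=\Tr\big(f(A_r)-f(A_0)\big)\,i[A_0,\Pi_R].
\]
By \eqref{local}, the modulus of the right side is at most $C\sum_{\|j\|\ge R}(\|j\|-r)^{-3}$, which tends to $0$ as $R\to\infty$. So it suffices to prove \eqref{cur} for $A_0$.

\emph{Step 3: the clean edge.} The fibre $h_+(k)$ is given by the same formula as $h(k)$, with $\Theta$ now the isometric shift on $\ell^2(\Z_{\ge0})$. We still have $\Delta^*\Delta\ge\cos^2k$, and hence $\Delta\Delta^*\ge\cos^2k$ on $(\ker\Delta^*)^\perp$. Thus $h_+(k)^2\ge1$ on the orthogonal complement of $\ker\Delta^*\oplus0$.

The solutions of $\Delta^*v=0$ are the multiples of $v_i=(\cos k-1)^i$. For $k\in[-\pi,\pi]$ they are square summable exactly when $|k|<\pi/2$. In that case $(v,0)$ is an eigenvector with eigenvalue $\sin k$, and $h_+'(k)$ has expectation $\cos k$ in this state.

Write $h_+(k)=\sum_{|l|\le1}e^{-ilk}h_l$. In the first coordinate, the only non-zero blocks of $i[h_+,\Pi]$ are $-ih_1$ at $(1,0)$ and $ih_{-1}$ at $(0,1)$. Consequently
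\[
\Tr f(A_0)J=\int_{-\pi}^\pi\Tr\big(f(h_+(k))h_+'(k)\big)\frac{dk}{2\pi}=\int_{-\pi/2}^{\pi/2}f(\sin k)\cos k\,\frac{dk}{2\pi}.
\]
This proves \eqref{cur}.

\emph{Step 4: conclusion.} Choose $f_0\in C_c^\infty(-\frac34,\frac34)$ equal to $1$ on $[-\frac12,\frac12]$. The map $\Sigma\mapsto\Tr\one_\Sigma(A)f_0(A)J$ is a complex Borel measure. By \eqref{cur}, on $(-\frac12,\frac12)$ it is Lebesgue measure divided by $2\pi$. Given $\Sigma$ of positive measure, remove from it a Lebesgue null set that carries the singular part of $A$. The remaining set $\Sigma'$ has positive measure, so $0\ne\one_{\Sigma'}(A)=P_{\rm ac}(A)\one_\Sigma(A)$.
\end{proof}

\end{document}
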